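\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathsf{A}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[On the curvature of the Torelli locus]{On the curvature of the Torelli locus at curves of large systole}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H10; 14H15; 14H40; 32G20}

\begin{abstract}
We determine the size of the second fundamental form of the Torelli map at curves whose systole is large and whose canonical metric is close to the hyperbolic one. In every tangent direction at such a curve, the holomorphic sectional curvature of the Torelli locus is more than $2$ times, and asymptotically at most $11/5$ times, that of $\A_g$. The ratio tends to $11/5$ along Schiffer variations, and the ratio of the averages tends to $13/6$. The same holds for the Prym map.
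\end{abstract}

\maketitle

\section{Introduction}

This paper measures how much the moduli space of curves bends inside the moduli space of abelian varieties. Write $j:\M_g\to\A_g$ for the Torelli map. We give $\A_g$ the Siegel metric and pull it back to the non-hyperelliptic part of $\M_g$, where $j$ is an orbifold immersion. For a nonzero vector $\xi\in H^1(T_C)$, let $H_\M(\xi)$ and $H_\A(\xi)$ be the holomorphic sectional curvatures of $\M_g$ and of $\A_g$ along $\xi$. Both are negative and $H_\M(\xi)/H_\A(\xi)\geq 1$. Equality holds exactly when $\xi$ is \emph{asymptotic}, that is, when the second fundamental form $II$ of $j$ satisfies $II(\xi,\xi)=0$. The Torelli locus is believed to be strongly curved in large genus. The Coleman--Oort conjecture on Shimura subvarieties is one expression of this belief (see \cite{mo}).

The form $II$ was computed in \cite{cpt}. In \cite{cfg} its dual was identified with multiplication by a meromorphic form $\hat\eta$ on $C\times C$. This led to bounds, linear in $g$, on the dimension of a totally geodesic germ in the Torelli locus \cite{cfg,gpt,fp}. Recently Chen \cite{chen} announced a proof of the Coleman--Oort conjecture for $g\geq1000$. That argument is global and does not estimate $II$ at a given curve.

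Pointwise estimates are difficult because $\hat\eta$ is transcendental. Colombo and Frediani \cite{cf1} expressed $H_\M$ along Schiffer variations through the second Gaussian map. Colombo, Frediani and Pirola \cite{cfp} showed that $\xi$ is not asymptotic if its rank is less than the Clifford index. They also found asymptotic directions in every genus $g\geq4$, so a lower bound in all directions needs a hypothesis on the curve.

Our hypothesis is metric. Give $C$ its hyperbolic metric of curvature $-1$, let $\sys(C)$ be the length of its shortest closed geodesic, and let $m$ be the area measure divided by $4\pi$. The canonical measure of $C$ is $\sum_k \frac i2\,\omega_k\wedge\bar\omega_k$, where the $\omega_k$ are a basis of $H^0(K_C)$ with $\frac i2\int\omega_k\wedge\bar\omega_l=\delta_{kl}$. Write it as $\beta_C\,m$. The function $\beta_C$ has mean $g/(g-1)$. Set
$$\eps(C):=\max\big\{e^{-\sys(C)/10},\ 1-\min\beta_C\big\}.$$

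We prove the following two theorems.

\begin{theorem}\label{main}
There are absolute constants $\eps_0,c>0$ such that every curve $C$ with $\eps(C)\leq\eps_0$ is non-hyperelliptic and satisfies
$$2<\frac{H_\M(\xi)}{H_\A(\xi)}\leq\frac{11}{5}+c\,\eps(C)^{1/5}$$
for all nonzero $\xi\in H^1(T_C)$. In particular $C$ has no asymptotic direction.
\end{theorem}

\begin{theorem}\label{limits}
Let $C_i$ be a sequence of curves with $\eps(C_i)\to0$.
\begin{enumerate}
\item If $\xi_i$ is a Schiffer variation at any point of $C_i$, then $H_\M(\xi_i)/H_\A(\xi_i)$ tends to $11/5$.
\item The mean of $H_\M$ over the unit sphere of $H^1(T_{C_i})$, divided by the mean of $H_\A$ over that sphere, tends to $13/6$.
\end{enumerate}
\end{theorem}

Many curves satisfy the hypothesis. Let $\lambda_1(C)$ be the first positive eigenvalue of the Laplacian.

\begin{proposition}\label{examples}
There is an absolute constant $c$ such that
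$$\eps(C)\leq c\,\big(1+\lambda_1(C)^{-1/2}\big)e^{-\sys(C)/10}.$$
Moreover, if the $C_i$ are \'etale Galois covers of a fixed curve and $\sys(C_i)\to\infty$, then $\eps(C_i)\to0$.
\end{proposition}

The second assertion is Kazhdan's theorem (see \cite{rh,mc}). It shows that every curve of genus at least two has a finite cover to which Theorem \ref{main} applies. For the Weil--Petersson probability measure on $\M_g$, as $g\to\infty$, the eigenvalue $\lambda_1$ exceeds an absolute positive constant with probability tending to one \cite{mi}. For each $L$, the probability that $\sys\geq L$ has a positive limit \cite{mp}. So the first assertion shows that Theorem \ref{main} applies to a proportion of $\M_g$ that stays bounded away from zero.

The method also works for the Prym map $\mathsf R_g\to\A_{g-1}$, whose totally geodesic subvarieties are studied in \cite{cf2,cfgp}. Let $H_{\mathsf R}$ be the holomorphic sectional curvature of the metric induced on $\mathsf R_g$.

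\begin{theorem}\label{prym}
There are absolute constants $\eps_1,c>0$ with the following property. Let $\tilde C\to C$ be a connected \'etale double cover with $\eps(\tilde C)\leq\eps_1$. Then the Prym map is an immersion at this point, and every nonzero tangent vector $\xi$ satisfies
$$2<\frac{H_{\mathsf R}(\xi)}{H_\A(\xi)}\leq\frac{11}{5}+c\,\eps(\tilde C)^{1/10}.$$
The two limits of Theorem \ref{limits} also hold for $H_{\mathsf R}$, as $\eps(\tilde C)\to 0$.
\end{theorem}

As in \cite{cfg,fp}, the proofs evaluate $II$ on a well chosen quadric. The conjugate of $dj(\xi)$ is a holomorphic form $\kappa$ on $C\times C$, and the ambient curvature is obtained by pairing $\xi\otimes\xi$ with $\kappa^2$. This suggests the quadric $\kappa^2/\hat\eta$. On $C\times C$ it has poles, but its analogue on the universal cover is holomorphic, because there $\hat\eta=dx\,dy/(x-y)^2$ has no zeros. In Section 3 we reduce the problem to the universal cover. In Section 4 we show that this quadric and $II(\xi,\xi)$ differ by an explicit function of the Casimir operator. The period map of the disc that we use is the one studied in \cite{ns,tt}.

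These results do not settle the Coleman--Oort conjecture in the remaining range $8\leq g<1000$. Our constants are effective, but the hypothesis forces the genus to be very large.

\section{Second fundamental form}

Write $C=\Gamma\backslash\bD$, where $\bD$ is the unit disc and $\Gamma\subset G:=\operatorname{Aut}(\bD)$. Let $\cF$ be a fundamental domain and let $d$ be the hyperbolic distance. With $d^2z$ the Lebesgue measure, we have
$$dm=\frac{d^2z}{\pi(1-|z|^2)^2}.$$
We use the pointwise norms $|f\,dz|=|f\,d\bar z|=(1-|z|^2)|f|$ and take $L^2$ norms with respect to $m$. The letter $c$ and the symbol $O$ always refer to absolute constants.

Let $P$ be the orthogonal projection of the $L^2$ forms of type $(1,0)$ onto the holomorphic ones, and let $\bar P$ be its conjugate. Define $S$, from $(0,1)$-forms to $(1,0)$-forms, by
$$S\bar P=0,\qquad S\,\bar\partial u=\partial u.$$
By Stokes' theorem $\|S\|\leq1$. Up to a constant, the kernel of $S$ is the form $\hat\eta$ of \cite{cfg}, but we shall only use the definition.

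A bounded Beltrami differential $\mu$ on $C$ acts by $f\,dz\mapsto\mu f\,d\bar z$. We write $\|\mu\|_s$ for its norm in $L^s(C,m)$. Each class in $H^1(T_C)$ has a unique \emph{harmonic} representative
\begin{equation}\label{harm}
\mu=3(1-|z|^2)^2\,\overline{\phi(z)},\qquad \phi\,dz^2\in H^0(2K_C).
\end{equation}
Set
$$q^\mu:=\bar P\mu P,\qquad b^\mu:=\bar P\mu S\mu P.$$
For an operator $X$ put $\|X\|_s=(\tr (X^*X)^{s/2})^{1/s}$. The next statement is the formula of \cite{cpt,cfg} in the form that we need.

\begin{proposition}\label{gauss}
If $\mu$ is the harmonic representative of $\xi$, then $dj(\xi)=q^\mu$. If $dj$ is injective at $C$, then
$$|II(\xi,\xi)|=2\min_{\nu\ \mathrm{harmonic}}\|b^\mu-q^\nu\|_2,\qquad
\frac{H_\M(\xi)}{H_\A(\xi)}=1+\frac{|II(\xi,\xi)|^2}{2\|q^\mu\|_4^4}.$$
\end{proposition}

\begin{proof}
Realise the Siegel space as the set of symmetric maps $Z:H^{1,0}\to H^{0,1}$ of norm less than one. We normalise the metric by the K\"ahler potential
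$$-\log\det(1-Z^*Z)=\|Z\|_2^2+\tfrac12\|Z\|_4^4+\cdots.$$
At the origin the Christoffel symbols vanish and $R(Z,\bar Z,Z,\bar Z)=-2\|Z\|_4^4$.

The holomorphic forms for the complex structure $t\mu$ are the closed forms $\alpha+t\mu\alpha$, with $\alpha$ of type $(1,0)$. Write such a form as $\omega+\bar\omega'+du$, with $\omega,\omega'\in H^0(K_C)$. Comparing types gives $\alpha=\omega+tS\mu\alpha$ and $\bar\omega'=t\bar P\mu\alpha$. So the period map along this curve is
\begin{equation}\label{period}
Z(t)=t\bar P\mu(1-tS\mu)^{-1}P=tq^\mu+t^2b^\mu+\cdots.
\end{equation}
Hence $II(\xi,\xi)$ is the normal component of $2b^\mu$. The last formula is the Gauss equation.
\end{proof}

The same operators exist on $\bD$. There we say that $X$ has kernel $X(z,w)$ if $Xf(z)=\frac1\pi\int_\bD X(z,w)f(w)\,d^2w$. The kernel of $P$ is $(1-z\bar w)^{-2}$. The operator $S$ is the Beurling transform restricted to $\bD$, with principal value kernel $-(z-w)^{-2}$. Again $\|S\|\leq1$ and $S\bar P=0$, and $S\bar\partial u=\partial u$ if $u$ has compact support \cite{ah}. Lifting $\mu$ to $\bD$, we denote the resulting operators by $\tilde q^\mu$ and $\tilde b^\mu$.

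For operators on $\bD$ that commute with $\Gamma$, the norms $\|\cdot\|_s$ are taken with respect to the $\Gamma$-trace \cite{at}. Thus $\|\cdot\|_2$ comes from the scalar product
$$\langle X,Y\rangle=\frac1{\pi^2}\int_{\Gamma\backslash\bD^2}X(z,w)\overline{Y(z,w)}\,d^2z\,d^2w,$$
and the integral may be taken over $\cF\times\bD$ or over $\bD\times\cF$. On $C$ and on $\bD$ alike, the $\|\cdot\|_s$ are norms, and they satisfy (see \cite{fk})
$$\|X^*\|_s=\|X\|_s,\qquad \|AXB\|_s\leq\|A\|\,\|X\|_s\|B\|,\qquad \|XY\|_2\leq\|X\|_4\|Y\|_4.$$

\section{Systole}

We compare the operators on $C$ with those on $\bD$ by truncating their kernels. Fix $R>0$ and put $r=\tanh(R/2)$. Let $P_r$ and $S_r$ have the kernels
$$r^{-2}(1-z\bar w)^{-2}\quad\text{and}\quad -(z-w)^{-2}\qquad\text{for } d(z,w)<R,$$
and zero elsewhere. They commute with $G$, so they also act on forms on $C$. When working on $C$ we assume $2R<\sys(C)$.

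For a self-adjoint integral operator $D$, put $[D]^2=\sup_y\int|D(x,y)|^2\,dm(x)$. Here the kernel is taken with respect to $m$ and is measured in the pointwise norm. Let $\beta=\beta_C$ on $C$, and $\beta=1$ on $\bD$.

\begin{lemma}\label{trunc}
The following hold both on $C$ and on $\bD$.
\begin{enumerate}
\item $\|P_r\|\leq M:=-r^{-2}\log(1-r^2)$ and $[P]\leq[P_r]=r^{-1}$.
\item $\beta\leq r^{-2}$ and $[P-P_r]^2=r^{-2}-\min\beta$.
\item $S-S_r=S\bar P_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the disc coordinate centred at a point $y$. The column of $P_r$ at $y$ is the form $k_y^r$ which equals $r^{-2}dz$ on $|z|<r$ and vanishes elsewhere. Its $L^1$ norm is $M$ and its $L^2$ norm is $r^{-1}$. The Schur test gives $\|P_r\|\leq M$. By the mean value property, $k_y^r$ represents the evaluation of holomorphic forms at $y$. So the column of $P$ at $y$ is the orthogonal projection $Pk_y^r$, and its squared norm is $\beta(y)$. This proves (1) and (2).

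For (3), put $\zeta=(z-w)/(1-z\bar w)$. Let $T_r$ be the operator from $(0,1)$-forms to functions with kernel
$$\frac1{1-|w|^2}\Big(\frac1\zeta-\frac{\bar\zeta}{r^2}\Big)\quad\text{for }|\zeta|<r,$$
and zero elsewhere. It commutes with $G$. The kernel vanishes on $|\zeta|=r$, so differentiating it in $z$ produces no boundary term. We find $\bar\partial T_r=1-\bar P_r$ and $\partial T_r=S_r$. Hence $S_r=S(1-\bar P_r)$. On $\bD$ we apply this first to forms with compact support, and then use density.
\end{proof}

\begin{lemma}\label{mult}
Let $D$ be a bounded self-adjoint integral operator on $(1,0)$-forms, either on $C$, or on $\bD$ and commuting with $\Gamma$. Then
$$\|\mu D\|_2\leq[D]\,\|\mu\|_2,\qquad \|\mu D\|_4\leq\|D\|^{1/2}[D]^{1/2}\|\mu\|_4.$$
The same bounds hold for $\bar D\mu$.
\end{lemma}

\begin{proof}
The first inequality is immediate. Since $|D^2(x,y)|$ is symmetric and $2|\mu(x)\mu(y)|^2\leq|\mu(x)|^4+|\mu(y)|^4$, we have
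$$\|\mu D\|_4^4=\|\mu D^2\bar\mu\|_2^2=\iint|\mu(x)\mu(y)|^2|D^2(x,y)|^2\,dm\,dm\leq[D^2]^2\|\mu\|_4^4.$$
Now use $[D^2]\leq\|D\|\,[D]$. Finally, $\bar D\mu$ is the conjugate of the adjoint of $\mu D$.
\end{proof}

\begin{proposition}\label{compare}
Assume that $\eps=\eps(C)\leq1/100$ and put $\delta=\eps^{1/5}$. For all bounded Beltrami differentials $\mu,\nu$ on $C$,
\begin{align*}
\|q^\mu\|_4&=\|\tilde q^\mu\|_4+O(\delta)\,\|\mu\|_4,\\
\|b^\mu-q^\nu\|_2&=\|\tilde b^\mu-\tilde q^\nu\|_2+O(\delta)\,\big(\|\mu\|_4^2+\|\nu\|_2\big).
\end{align*}
Moreover $\|\tilde q^\nu\|_2\leq\|\nu\|_2$, $\|\tilde q^\mu\|_4\leq\|\mu\|_4$ and $\|\tilde b^\mu\|_2\leq\|\mu\|_4^2$, with no assumption on $C$.
\end{proposition}

\begin{proof}
The last three bounds follow from Lemma \ref{mult}, since $[P]=1$ on $\bD$.

Take $R=\log(1/\eps)$. Then $\sys(C)\geq10R$, $r=(1-\eps)/(1+\eps)$ and $1\leq M\leq cR$. On $C$ and on $\bD$, the operator $D=P-P_r$ satisfies $\|D\|\leq2M$ and $[D]\leq c\,\eps^{1/2}$. Put
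$$q_r^\mu=\bar P_r\mu P_r,\qquad b_r^\mu=\bar P_r\mu S_r\mu P_r.$$
Since $S-S_r=-S\bar D$ by Lemma \ref{trunc}, we have
\begin{align*}
q^\mu-q_r^\mu&=(\bar D\mu)P+\bar P_r(\mu D),\\
b^\mu-b_r^\mu&=(\bar D\mu)S(\mu P)+(\bar P_r\mu)S(\mu D)-(\bar P_r\mu)S(\bar D\mu)P_r.
\end{align*}
Apply Lemma \ref{mult} to each bracket, and note that $M^2\eps^{1/4}\leq c\,\delta$. We obtain
\begin{gather*}
\|q^\nu-q_r^\nu\|_2\leq c\,\delta\|\nu\|_2,\qquad \|q^\mu-q_r^\mu\|_4\leq c\,\delta\|\mu\|_4,\\
\|b^\mu-b_r^\mu\|_2\leq c\,\delta\|\mu\|_4^2,
\end{gather*}
and the same estimates on $\bD$.

The columns at $y$ of $b_r^\mu-q_r^\nu$ and of $(q_r^\mu)^*q_r^\mu$ are computed inside the ball of radius $4R$ about $y$. This ball embeds in $C$. So each of these two operators has the same norm $\|\cdot\|_2$ on $C$ as on $\bD$. As $\|X\|_4^2=\|X^*X\|_2$, the triangle inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{examples}]
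Since $\eps(C)\leq1$, we may assume $\sys(C)\geq6$. Take $R=\sys(C)/3$ and centre the coordinate at $y\in C$. Let $0\leq\chi\leq1$ be smooth, supported in the ball of radius $R$, equal to $1$ on the ball of radius $R-1$, and such that $|d\chi|\leq c$. Then $\alpha=\chi\,dz$ satisfies
$$\|\alpha\|\leq1,\qquad \|d\alpha\|^2\leq c\,e^{-R},\qquad \langle\alpha,k_y^r\rangle\geq1-c\,e^{-R}.$$
Write $\alpha=\omega+\partial u$ with $\omega$ holomorphic. Then $\|\omega\|\leq1$. Since $d\alpha=\bar\partial\partial u$, we have $\|\partial u\|^2\leq c\,\lambda_1^{-1}\|d\alpha\|^2$. Therefore
$$\beta_C(y)^{1/2}\geq|\langle\omega,k_y^r\rangle|\geq1-c\,(1+\lambda_1^{-1/2})e^{-R/2},$$
which gives the first assertion.

In the Galois case the functions $\beta_{C_i}$ descend to the fixed base curve. They have mean at least $1$, and $\limsup\max\beta_{C_i}\leq1$ by Lemma \ref{trunc}. They are equicontinuous, by the Cauchy estimates applied to the vector $(\omega_k)_k$. So they converge uniformly to $1$.
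\end{proof}

\section{Kernels and quadrics}

In this section $C$ is any curve of genus at least two, and all operators act on $\bD$. Let $\cK$ be the space of holomorphic functions $F$ on $\bD^2$ such that $F\,dx\,dy$ is invariant under the diagonal action of $\Gamma$ and
$$\|F\|^2:=\frac1{\pi^2}\int_{\Gamma\backslash\bD^2}|F|^2\,d^2x\,d^2y<\infty.$$
The symmetric elements of $\cK$ replace $S^2H^0(K_C)$. Those that vanish on the diagonal replace the quadrics containing the canonical curve.

If $F\in\cK$, the kernel $\bar F$ is unchanged by composition with $\bar P$ on the left and with $P$ on the right. So for every $Y$ from $(1,0)$-forms to $(0,1)$-forms with $\|Y\|_2<\infty$,
\begin{equation}\label{pair}
\langle\bar PYP,\bar F\rangle=\frac1{\pi^2}\int_{\Gamma\backslash\bD^2}Y(z,w)F(z,w)\,d^2z\,d^2w.
\end{equation}

\subsection{The quadric attached to a direction}

The kernel of $\tilde q^\mu$ is the conjugate of
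\begin{equation}\label{kappa}
\kappa^\mu(x,y)=\frac1\pi\int_\bD\frac{\overline{\mu(w)}\,d^2w}{(1-x\bar w)^2(1-y\bar w)^2}.
\end{equation}
Likewise let $B$ be the conjugate of the kernel of $\tilde b^\mu$. Both lie in $\cK$.

From now on $\mu$ is harmonic, as in \eqref{harm}. The reproducing formula for quadratic differentials gives $\kappa^\mu(x,x)=\phi(x)$. Taking $Y=\mu P$ in \eqref{pair}, we get
\begin{equation}\label{wp}
\|\tilde q^\mu\|_2^2=\frac1\pi\int_\cF\mu\,\phi\,d^2z=\frac13\|\mu\|_2^2.
\end{equation}
We attach to $\mu$ the quadric
$$Q:=(x-y)^2\,(\kappa^\mu)^2.$$

For $h\in G$ define $h^*F$ by pulling back $F\,dx\,dy$. Normalise the Haar measure of $G$ so that $h\mapsto h(0)$ pushes it to $m$. Then
\begin{equation}\label{norm}
\|F\|^2=\int_{\Gamma\backslash G}\frac1\pi\int_\bD|(h^*F)(0,y)|^2\,d^2y\,dh.
\end{equation}
By \eqref{kappa}, applied to $h^*\mu$,
\begin{equation}\label{log}
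|(h^*\kappa^\mu)(0,y)|\leq\frac1\pi\int_\bD\frac{|\mu(hw)|\,d^2w}{|1-y\bar w|^2}\leq c\,\|\mu\|_\infty\log\frac2{1-|y|}.
\end{equation}
Hence $Q\in\cK$.

\begin{lemma}\label{quadric}
$\langle Q,B\rangle=-\|\tilde q^\mu\|_4^4$.
\end{lemma}

\begin{proof}
Write $q=\tilde q^\mu$ and $\kappa=\kappa^\mu$. As $R\to0$, the operators $\bar P_r$ are uniformly bounded and converge strongly to the identity. So $\bar P\mu S\bar P_r\mu P$ converges to $\tilde b^\mu$ in the norm $\|\cdot\|_2$. By Lemma \ref{trunc}, the kernel of $S\bar P_r$ is $-(z-w)^{-2}$ restricted to $d(z,w)\geq R$. Apply \eqref{pair} with $Y=\mu S\bar P_r\mu$ and $F=Q$, and let $R\to0$. Since $|\kappa|^2$ is integrable, we get
$$\langle Q,B\rangle=\langle\tilde b^\mu,\bar Q\rangle=-\frac1{\pi^2}\int_{\Gamma\backslash\bD^2}\mu(z)\mu(w)\kappa(z,w)^2\,d^2z\,d^2w.$$
The kernel of $q^*$ is $\kappa$. By \eqref{pair} with $Y=\mu q^*\mu$ and $F=\kappa$, the right hand side equals $-\langle qq^*q,q\rangle=-\|q\|_4^4$.
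\end{proof}

Define the differential operator
$$\Lambda F:=-\partial_x\partial_y\big((x-y)^2F\big).$$
The next lemma expands the classical Liouville equation for the Grunsky kernel of a univalent function. For this kernel see \cite{bs,tt}.

\begin{lemma}\label{liouville}
The kernel $B$ is symmetric, and
$$\Lambda\kappa^\mu=2\kappa^\mu,\qquad(\Lambda-2)B=-\tfrac12\Lambda Q.$$
\end{lemma}

\begin{proof}
Let $t$ be real and small, and let $k_x=(1-z\bar x)^{-2}dz$. Define $\kappa_t$ by
$$t\bar P\mu(1-tS\mu)^{-1}k_x=\overline{\kappa_t(x,z)}\,d\bar z.$$
Let $\Phi(z)=z+O(1/z)$ be the quasiconformal homeomorphism of $\bC$ whose Beltrami coefficient is $t\mu$ on $\bD$ and zero outside \cite{ah}. Take $x\neq0$, and put $a=1/\bar x$ and $\psi(z)=\Phi'(a)/(\Phi(a)-\Phi(z))$. The function $\psi-1/(a-z)$ has no pole and has square integrable gradient on $\bC$. Its $z$-derivative is therefore the Beurling transform of its $\bar z$-derivative:
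$$\psi_z(z)=\frac1{(a-z)^2}-\frac t\pi\int_\bD\frac{\mu(w)\psi_z(w)}{(z-w)^2}\,d^2w.$$
On $\bD$ this says that $\partial\psi=\bar x^2(1-tS\mu)^{-1}k_x$. At $z=1/\bar y$ it then says that
$$\frac{\Phi'(a)\Phi'(z)}{(\Phi(a)-\Phi(z))^2}=\frac1{(a-z)^2}-\bar x^2\bar y^2\,\overline{\kappa_t(x,y)}.$$
In terms of the meromorphic function $f(x)=\overline{\Phi(1/\bar x)}$, this is
$$1-(x-y)^2\kappa_t(x,y)=\frac{f'(x)f'(y)(x-y)^2}{(f(x)-f(y))^2}.$$
Hence $\kappa_t$ is symmetric, so $\kappa_t=t\kappa^\mu+t^2B+\cdots$ with $B$ symmetric. Applying $\partial_x\partial_y\log$ to both sides gives
$$\partial_x\partial_y\log\big(1-(x-y)^2\kappa_t\big)=2\kappa_t.$$
The coefficients of $t$ and $t^2$ give the two equations.
\end{proof}

\subsection{The Casimir operator}

The operator $\Lambda$ preserves the homogeneous polynomials of degree $n$, and their filtration by the powers of $x-y$. On the $k$-th graded piece it is multiplication by
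$$e_k:=(k+1)(k+2),\qquad 0\leq k\leq n.$$
These numbers are distinct, so $\Lambda$ is diagonalisable in each degree. For $F\in\cK$ and $h\in G$, take the part of degree $n$ of the Taylor series of $h^*F$, project it to the $e_k$-eigenspace, and evaluate at $(0,1)$. Call the result $F_{n,k}(h)$. This is a smooth function on the compact manifold $\Gamma\backslash G$. If $F$ is divisible by $(x-y)^2$, then $F_{n,0}=F_{n,1}=0$.

\begin{lemma}\label{orth}
For $F,F'\in\cK$ and $k\neq k'$, the functions $F_{n,k}$ and $F'_{n,k'}$ are orthogonal in $L^2(\Gamma\backslash G)$. Moreover
$$\langle F,F'\rangle=\sum_{n\geq k\geq0}\frac1{n+1}\langle F_{n,k},F'_{n,k}\rangle.$$
\end{lemma}

\begin{proof}
The complexified Lie algebra of $G$ acts on the forms $F\,dx\,dy$ through
\begin{gather*}
L_{-1}=\partial_x+\partial_y,\qquad L_0=x\partial_x+y\partial_y+2,\\
L_1=x^2\partial_x+y^2\partial_y+2x+2y.
\end{gather*}
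The Casimir element acts by
$$L_0(L_0-1)-L_1L_{-1}=-(x-y)^2\partial_x\partial_y+2(x-y)(\partial_x-\partial_y)+2=\Lambda.$$
So $F_{n,k}$ is an eigenfunction of the Casimir operator of $\Gamma\backslash G$, with eigenvalue $e_k$. That operator is formally self-adjoint, which gives the orthogonality. Now insert $(h^*F)(0,y)=\sum_{n,k}F_{n,k}(h)y^n$ in \eqref{norm} and polarise.
\end{proof}

\subsection{Estimate}

The restriction of $B$ to the diagonal is a quadratic differential on $C$. Let $\nu_0$ be the harmonic Beltrami differential that corresponds to it under \eqref{harm}, and set
$$V:=2(\kappa^{\nu_0}-B)\in\cK.$$
Then $V$ is symmetric and vanishes on the diagonal, so it is divisible by $(x-y)^2$. Lemma \ref{liouville} gives $(\Lambda-2)V=\Lambda Q$. Since $\Lambda$ commutes with $G$, this means
\begin{equation}\label{key}
Q_{n,k}=\Big(1-\frac2{e_k}\Big)V_{n,k}\qquad(k\geq2).
\end{equation}

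\begin{proposition}\label{estimate}
We have $\|V\|=2\min_{\nu}\|\tilde b^\mu-\tilde q^\nu\|_2$, where $\nu$ runs over the harmonic Beltrami differentials, and $\langle Q,V\rangle=2\|\tilde q^\mu\|_4^4$. Moreover
$$2\|\tilde q^\mu\|_4^4+\frac2{2025}\|\mu\|_4^4\ \leq\ \|V\|^2\ \leq\ \frac65\cdot2\|\tilde q^\mu\|_4^4.$$
\end{proposition}

\begin{proof}
By Lemma \ref{liouville}, each $\kappa^\nu$ only has components with $k=0$. By Lemma \ref{orth} it is orthogonal to $V$ and to $Q$. This gives the formula for $\|V\|$. Together with Lemma \ref{quadric}, it also gives $\langle Q,V\rangle=-2\langle Q,B\rangle=2\|\tilde q^\mu\|_4^4$. By \eqref{key},
$$\|V\|^2-\langle Q,V\rangle=\sum_{n\geq k\geq2}\frac2{e_k}\cdot\frac{\|V_{n,k}\|^2}{n+1}.$$
Since $e_k\geq12$, the sum is at most $\|V\|^2/6$. This is the upper bound.

For the lower bound keep only the term $n=k=2$. The quadratic part of $h^*Q$ is $(x-y)^2(h^*\kappa^\mu)(0,0)^2$, and $|(h^*\kappa^\mu)(0,0)|=|\mu(h(0))|/3$. So this term equals
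$$\frac16\cdot\frac13\cdot\frac{36}{25}\cdot\frac{\|\mu\|_4^4}{81}=\frac2{2025}\|\mu\|_4^4.$$
\end{proof}

\section{Application}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\delta=\eps(C)^{1/5}$. Proposition \ref{compare} with $\mu=0$, together with \eqref{wp}, gives
\begin{equation}\label{metric}
\|q^\nu\|_2^2=\big(\tfrac13+O(\delta)\big)\|\nu\|_2^2
\end{equation}
for every harmonic $\nu$. If $\eps_0$ is small, then $dj$ is injective at $C$. Also $g>2$, because the systole is large. So $C$ is not hyperelliptic.

Let $\mu$ be the harmonic representative of $\xi$. The minimisers $\nu$ in Propositions \ref{gauss} and \ref{estimate} are given by orthogonal projection of $b^\mu$ and of $\tilde b^\mu$. Both of these have norm at most $c\|\mu\|_4^2$. By \eqref{metric} and \eqref{wp}, both minimisers satisfy $\|\nu\|_2\leq c\|\mu\|_4^2$. Proposition \ref{compare} now gives
\begin{equation}\label{final}
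\begin{split}
|II(\xi,\xi)|^2&=\|V\|^2+O(\delta)\|\mu\|_4^4,\\
2\|q^\mu\|_4^4&=\langle Q,V\rangle+O(\delta)\|\mu\|_4^4.
\end{split}
\end{equation}
By Proposition \ref{estimate},
$$\|V\|^2-\langle Q,V\rangle\geq\tfrac2{2025}\|\mu\|_4^4,\qquad\langle Q,V\rangle\geq\tfrac56\|V\|^2\geq\tfrac1{1215}\|\mu\|_4^4.$$
So if $\eps_0$ is small enough,
$$1<\frac{|II(\xi,\xi)|^2}{2\|q^\mu\|_4^4}\leq\frac65+O(\delta).$$
We conclude by Proposition \ref{gauss}.
\end{proof}

For Theorem \ref{limits} we use a standard estimate on Poincar\'e series. If $\sys(C)\geq2$, the unit balls about the points $\gamma z$ are disjoint. Hence
\begin{equation}\label{poincare}
(1-|z|^2)^2\sum_{\gamma\in\Gamma}|\gamma'(z)|^2=\sum_{\gamma\in\Gamma}(1-|\gamma z|^2)^2\leq c\int_\bD(1-|w|^2)^2\,dm=c.
\end{equation}
The sum over $\gamma\neq1$ is bounded by a tail of this integral. So it tends to zero, locally uniformly in $z$, as $\sys(C)\to\infty$. In the next two proofs we omit the index $i$.

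\begin{proof}[Proof of Theorem \ref{limits}(1)]
Choose the uniformisation so that the given point $p$ is the image of $0$. Let $\mu$ correspond under \eqref{harm} to $\phi=\sum_\gamma(\gamma')^2$. Unfolding gives $\frac1\pi\int_\cF\mu\,\Psi\,d^2z=\Psi(0)$ for all $\Psi\,dz^2\in H^0(2K_C)$. So $\mu$ represents a Schiffer variation at $p$. The operator $q^\mu$ has rank one, and $\|q^\mu\|_4=\beta_C(p)\to1$.

By \eqref{poincare}, the norms $\|\mu\|_\infty$ are bounded and $\phi\to1$ locally uniformly. Unfolding also gives $\|\mu\|_1\leq3$, so the norms $\|\mu\|_4$ are bounded. By \eqref{kappa}, $\kappa^\mu\to1$ locally uniformly, and hence $Q\to(x-y)^2$. By \eqref{key}, the quadratic part of $V$ tends to $\frac65(x-y)^2$.

Any disc $|x|<s$ with $s<1$ eventually embeds in $C$, and the monomials are orthogonal on $\{|x|<s\}\times\bD$. Letting $s\to1$ we get
$$\liminf\|V\|^2\geq\frac{36}{25}\cdot\frac1{\pi^2}\int_{\bD^2}|x-y|^4\,d^2x\,d^2y=\frac{36}{25}\cdot\frac53=\frac{12}5.$$
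By \eqref{final} and Proposition \ref{gauss}, $\liminf H_\M(\xi)/H_\A(\xi)\geq11/5$. Theorem \ref{main} gives the matching upper bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limits}(2)]
Let $\xi$ be a standard complex Gaussian vector for the Siegel metric, and let $\mu,\phi$ correspond to it. By homogeneity and Proposition \ref{gauss}, the ratio of the means is
$$1+\frac{\bE|II(\xi,\xi)|^2}{2\,\bE\|q^\mu\|_4^4}.$$

We first pass to the limit. The reproducing kernel of $H^0(2K_C)$ for the squared norm $\frac13\|\mu\|_2^2$ is the Poincar\'e series of $(1-z\bar w)^{-4}$. By \eqref{metric}, the covariance of $\phi$ lies between $1-c\delta$ and $1+c\delta$ times this kernel, in the sense of positive kernels. So the covariance of $h^*\phi$ converges locally uniformly to $(1-z\bar w)^{-4}$, uniformly in $h\in G$. In particular $\bE|\mu(z)|^4\leq c$ and $\bE\|\mu\|_4^4\leq c(g-1)$. By \eqref{final}, it suffices to prove
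\begin{equation}\label{goal}
\frac{\bE\|V\|^2}{g-1}\to42,\qquad\frac{\bE\langle Q,V\rangle}{g-1}\to36.
\end{equation}

The identity $a^{-2}b^{-2}=6\int_0^1u(1-u)(ua+(1-u)b)^{-4}du$ and \eqref{kappa} give
\begin{equation}\label{feyn}
\kappa^\mu(x,y)=6\int_0^1u(1-u)\,\phi\big(ux+(1-u)y\big)\,du.
\end{equation}
So $Q_{n,k}(h)$ and $V_{n,k}(h)$ are universal quadratic forms in finitely many Taylor coefficients of $h^*\phi$. As $\Gamma\backslash G$ has volume $g-1$, each term of the expansions of \eqref{goal} given by Lemma \ref{orth} has a limit.

The tails are uniformly small. Indeed, put $s_n=(g-1)^{-1}\sum_k\bE\|Q_{n,k}\|^2$. The first inequality in \eqref{log} and Minkowski's inequality give
$$\bE|(h^*Q)(0,y)|^2\leq c\log^4\frac2{1-|y|}.$$
Integrate over $h$ and over the circle $|y|=1-1/N$. By Lemma \ref{orth} we get $\sum_{n\leq N}s_n\leq c\log^4N$ for $N\geq2$. So $\sum_{n>N}s_n/(n+1)$ tends to zero uniformly as $N\to\infty$. By \eqref{key} the same holds for $V$. We may therefore compute the limits term by term, with the Gaussian series $\phi$ of covariance $(1-z\bar w)^{-4}$.

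Let $\cH_a$ be the holomorphic discrete series representation of $G$ with reproducing kernel $(1-z\bar w)^{-2a}$. Its formal degree for our Haar measure is $2a-1$. We have $S^2\cH_a=\bigoplus_{k\ \mathrm{even}}\cH_{2a+k}$ (see \cite{re}). The summand of index $k$ is generated by $(x-y)^k$. In terms of rising factorials, Vandermonde's identity gives
\begin{equation}\label{lowest}
\|(x-y)^k\|^2=\sum_l\binom kl^2\frac{l!\,(k-l)!}{(2a)_l(2a)_{k-l}}=\frac{k!\,(4a+k-1)_k}{(2a)_k^2}.
\end{equation}
For $a=1$ the summands are the eigenspaces of $\Lambda$.

Let $k\geq2$ be even. By \eqref{feyn}, the equivariant linear map $\phi\otimes\phi\mapsto Q$ sends $(x-y)^{k-2}\in S^2\cH_2$ to $(x-y)^k\in S^2\cH_1$ multiplied by
$$36\int_0^1\!\!\int_0^1u(1-u)v(1-v)(u-v)^{k-2}du\,dv=\frac{72}{(k-1)(k+1)(k+2)(k+4)}.$$
By \eqref{key}, \eqref{lowest} and Schur's lemma, the map $\phi\otimes\phi\mapsto V$ multiplies squared norms on the summand $\cH_{k+2}$ by
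$$a_k=\frac{144}{(k-1)k(k+3)(k+4)}.$$

The covariance of $\phi\otimes\phi$ is twice the identity of $S^2\cH_2$. Hence the index $k$ contributes $2a_k\theta_k$ to the first limit in \eqref{goal}, where $\theta_k$ is the squared Hilbert--Schmidt norm of the map $\cH_{k+2}\to\cH_1$, $F\mapsto F(0,\cdot)$. For a unit vector $F\in\cH_{k+2}\subset S^2\cH_1$, the Schur orthogonality relations give
$$1=\int_G\|(h^*F)(0,\cdot)\|^2\,dh=\frac{\theta_k}{2k+3}.$$
By \eqref{key}, the contribution to the second limit is $2a_k\theta_k(1-2/e_k)$. The sums over even $k\geq2$ telescope:
\begin{align*}
\sum_k2a_k\theta_k&=72\sum_k\Big(\frac1{k-1}-\frac1{k+3}-\frac1k+\frac1{k+4}\Big)=42,\\
\sum_k2a_k\theta_k\Big(1-\frac2{e_k}\Big)&=48\sum_k\Big(\frac1{k-1}-\frac1{k+1}-\frac1{k+2}+\frac1{k+4}\Big)=36.
\end{align*}
This proves \eqref{goal}, and the ratio of the means tends to $1+42/36=13/6$.
\end{proof}

\section{The Prym locus}

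Let $\tau$ be the flat real line bundle on $C$ that defines $\tilde C\to C$. The polarised real Hodge structure of the Prym variety is $H^1(C,\tau)$, and the orbifold tangent space of $\mathsf R_g$ is $H^1(T_C)$. Define $\beta_\tau$ in the same way as $\beta_C$, using $H^0(K_C\otimes\tau)$, and put
$$\eps(C,\tau):=\max\big\{e^{-\sys(C)/10},\ 1-\min\beta_\tau\big\}.$$

\begin{lemma}\label{twist}
If $\eps(\tilde C)\leq10^{-4}$, then $\eps(C,\tau)\leq7\,\eps(\tilde C)^{1/2}$.
\end{lemma}

\begin{proof}
Put $\sigma=\eps(\tilde C)^{1/2}$. Since $\sys(C)\geq\sys(\tilde C)/2$, we have $e^{-\sys(C)/10}\leq\sigma$. Lemma \ref{trunc} with $R=\log(1/\sigma)$ gives $\beta_C\leq1+5\sigma$. Splitting $H^0(K_{\tilde C})$ into invariant and anti-invariant forms gives $2\beta_{\tilde C}=\beta_C+\beta_\tau$. Hence $\beta_\tau\geq1-7\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{prym}]
Define $P$ and $S$ on forms with coefficients in $\tau$, and keep the untwisted operators on $\bD$. The Hodge decomposition holds with these coefficients. So \eqref{period} and Proposition \ref{gauss} hold for the Prym map.

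The bundle $\tau$ is isometrically trivial on every embedded ball. So the proofs of Lemmas \ref{trunc} and \ref{mult} and of Proposition \ref{compare} apply unchanged, with $\beta_\tau$ and $\eps(C,\tau)$ in place of $\beta_C$ and $\eps(C)$. Section 4 concerns only the operators on $\bD$ and does not involve $\tau$. Therefore \eqref{metric} and \eqref{final} hold for the Prym map, with $\delta=\eps(C,\tau)^{1/5}$.

Now \eqref{metric} shows that the Prym map is an immersion. The inequalities follow from \eqref{final}, Proposition \ref{estimate} and Lemma \ref{twist}, as in the proof of Theorem \ref{main}. The proof of Theorem \ref{limits} also applies, the only change being that a Schiffer variation at $p$ has $\|q^\mu\|_4=\beta_\tau(p)$, which again tends to $1$.
\end{proof}

\end{document}
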